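\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\x{\underline X}
\newcommand\g{\underline g}
\newcommand\al\alpha
\newcommand\be\beta
\newcommand\ga\gamma
\newcommand\la\lambda
\newcommand\de\delta
\newcommand\ep\varepsilon
\newcommand\si\sigma
\newcommand\ta\tau
\renewcommand\O{\mathcal O}

\DeclareMathOperator\hess{Hess}
\DeclareMathOperator\conv{conv}
\DeclareMathOperator\convbd{convbd}
\DeclareMathOperator\lasserre{Lasserre}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}

\title[Lasserre relaxations without pure states]
{On the exactness of Lasserre relaxations\\without pure states or real closed fields}
\author{Claude}
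\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $S\subseteq\R^n$ be defined by finitely many non-strict polynomial inequalities that satisfy the
Archimedean condition. Kriel and Schweighofer proved that some Lasserre relaxation describes the convex hull
of $S$ exactly, provided that $S$ is full-dimensional and the active constraints are strictly quasiconcave
wherever $S$ meets the boundary of this hull. They also gave a uniform bound on the degree at which the
relaxations of certain polynomial optimization problems become exact. Their proofs use pure states,
real closed fields and the finiteness theorem of first order logic.

We deduce both theorems, under the same hypotheses, from Putinar's Positivstellensatz for strictly positive
polynomials. The main step consists of the Chinese remainder theorem, completing a square
and summing a geometric series.
\end{abstract}

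\maketitle
\tableofcontents

\section{Introduction}

\subsection{Basic notation}
We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. Let $n\in\N$ and $\x=(X_1,\dots,X_n)$.
For a commutative ring $A$, the polynomials of degree at most $d$ in $A[\x]$ form the set $A[\x]_d$, and
those in $A[\x]_1$ are called \emph{linear}. The symbols $\succ0$ and $\succeq0$ stand for positive
definiteness and semidefiniteness. For the whole article, we fix $\g=(g_1,\dots,g_m)\in\R[\x]^m$ and put
$g_0:=1$ and
\[S:=\{x\in\R^n\mid g_1(x)\ge0,\dots,g_m(x)\ge0\}.\]

\subsection{Lasserre relaxations}
For $d\in\N$, the \emph{truncated quadratic module} $M_d(\g)$ consists of the finite sums of terms $p^2g_i$
with $p\in\R[\x]$, $i\in\{0,\dots,m\}$ and $\deg(p^2g_i)\le d$. These sets increase with $d$, and $M(\g)$ is
their union. Let $\mathcal L_d$ be the set of linear maps $L\colon\R[\x]_d\to\R$ that are nonnegative on
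$M_d(\g)$ and satisfy $L(1)=1$. The relaxations of Lasserre \cite{l1,l2} compute
\begin{align*}
S_d(\g)&:=\{(L(X_1),\dots,L(X_n))\mid L\in\mathcal L_d\}\qquad\text{and}\\
\lasserre_d(f,\g)&:=\inf\{L(f)\mid L\in\mathcal L_d\}\qquad(f\in\R[\x]_d).
\end{align*}
The set $\mathcal L_d$ is convex and contains the evaluation at each point of $S$. Hence $S_d(\g)$ contains
the convex hull $\conv S$, and $\lasserre_d(f,\g)$ is a lower bound for $f$ on $S$.

\subsection{The theorems of Kriel and Schweighofer}
The main geometric result of \cite{ks} says that
\[\conv S=S_d(\g)\]
for some $d$ if the following conditions hold (see Definitions \ref{defqm} and \ref{defconcave}):
\begin{itemize}
\item $M(\g)$ is Archimedean.
\item Every point of $S$ on the boundary of $\conv S$ is a limit of interior points of $S$.
\item At every such point, each $g_i$ that vanishes there is strictly quasiconcave.
\end{itemize}
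The set $S$ need not be convex. Behind this result stands the fact that a single $M_d(\g)$ contains
\emph{all} linear polynomials that are nonnegative on $S$. These two statements are
\cite[Corollaries 56 and 55]{ks}, and we prove them as Corollary \ref{exact} and Theorem \ref{linear}.

The other main result of \cite{ks} is a uniform degree bound for nonnegative polynomials with finitely many
zeros in the interior of $S$, together with its consequence for polynomial optimization
\cite[Theorems 31 and 37]{ks}. We prove these as Theorem \ref{zeros} and Corollary \ref{optimization}.

\subsection{The known proofs}
The difficulty lies in the uniformity of $d$. Think of tangents to a plane set that approach a bitangent.
The point of contact moves, and a second one appears in the limit. A degree bound has to survive both effects.

Kriel and Schweighofer handle this by taking coefficients in the ring of finite elements of a real closed
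field. They determine the pure states on certain ideals of the resulting polynomial ring, building on
\cite{bss}. A membership criterion that rests on the Krein--Milman theorem then gives a representation
theorem \cite[Theorem 28]{ks}. For linear polynomials, they transfer minimizers and Lagrange multipliers to
the real closed field and construct a global nonlinear deformation to which this theorem applies. Quantifier
elimination and the finiteness theorem finally produce $d$. The lecture notes \cite[Chapter 9]{sw2} take the
same route, and we know of no other proof for nonconvex $S$. For convex $S$, there is one in \cite{ks0}. It
refines the method of Helton and Nie \cite{hn1,hn2} and needs degree bounds for positive definite matrix
polynomials.

\subsection{Our contribution}
We give a short proof over the real numbers. Its only input from real algebra is Putinar's
Positivstellensatz (Theorem \ref{putinar}), which says nothing about zeros or degrees.

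Suppose that $f=\si+aw$, where $\si$ is already certified to be nonnegative, $w$ is a sum of squares with
$w\le1$ on $S$, and $f>0$ on $S$ outside the zeros of $w$. Then
\[f=(1-w)^{2r}\si+\Bigl(a+\si\sum_{j=0}^{2r-1}(1-w)^j\Bigr)w.\]
If $a$ is positive just \emph{at the zeros of $w$}, then the large bracket is positive \emph{on all of $S$}
for large $r$, and Putinar's theorem applies to it (Lemma \ref{series}). Strict positivity is stable under
perturbation, and this is the source of the uniformity. We obtain the decomposition $f=\si+aw$ from second
order Taylor expansions at the zeros by completing a square (Theorem \ref{key}). These two steps replace the
pure states. They also replace the global deformation, since Theorem~\ref{key} accepts unrelated certificates
at the different zeros. For a linear polynomial, convex duality on a small ball supplies these certificates
(Lemma \ref{contact}). The Bolzano--Weierstra\ss{} theorem takes the place of the finiteness theorem.

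\subsection{Ideas taken from earlier work}
From \cite{ks} we keep the plan of first proving a representation theorem with moving zeros, as well as the
ideals $I_x$, the polynomials $u_x$ and the interpolation modulo $I_x^3$. Our ring of convergent sequences is
modeled on the ring of finite elements used there. The passage from congruences at finitely many zeros to a
global certificate goes back to Scheiderer \cite{sch}. Marshall \cite{m1} based it on the ``basic lemma'' of
\cite{kms}, and Lemma \ref{series} plays a similar role here. Damping by high even powers appears in
\cite[Section 2]{sw1} and in \cite{ks}. Lemma \ref{positive} is a sequential form of Prestel's degree bound
\cite{pre}, and Kriel \cite{kri} already derived that bound from Putinar's theorem by a topological argument.
Lagrange multipliers were brought into the subject by Lasserre \cite{l2}, and the replacement of quasiconcave
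by concave constraints by Helton and Nie \cite{hn1}.

\subsection{Explicit bounds}
Like \cite{ks}, we prove only that $d$ exists. Huang \cite{hua} has recently obtained an explicit bound for
an optimization problem whose minimizers satisfy linear independence of the active gradients, strict
complementarity and the second order sufficient condition. He also uses interpolation and a damping factor,
followed by a quantitative Positivstellensatz for matrix polynomials. His theorem does not cover
Theorem \ref{linear}. There the first two conditions may fail, and the separation gap that enters his bound
tends to zero near a bitangent.

\section{Prerequisites}

\subsection{Quadratic modules}

\begin{df}\label{defqm}
A \emph{quadratic module} of a commutative ring $A$ is a subset $M$ that contains $1$ and is closed under
addition and under multiplication by squares. It is \emph{Archimedean} if for each $a\in A$ there is
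$N\in\N$ with $N\pm a\in M$.
\end{df}

\emph{From now on we assume that the quadratic module $M(\g)$ of $\R[\x]$ is Archimedean.}
In particular, $S$ is compact.

\begin{thm}[Putinar \cite{put}]\label{putinar}
Every $p\in\R[\x]$ with $p>0$ on $S$ lies in $M(\g)$.
\end{thm}

An elementary proof, free of pure states and real closed fields, is given in \cite[Section 2]{sw1}.

\subsection{Convergent sequences}
Let $\O$ be the ring of convergent real sequences $a=(a_\nu)_{\nu\in\N}$, where two sequences are identified
if they agree for all large $\nu$. It contains $\R$ as the constant sequences. We write
\[a^*:=\lim_{\nu\to\infty}a_\nu.\]
If $a^*\ne0$, then $a$ is a unit of $\O$. If $a_\nu\ge0$ for large $\nu$, then $a$ is a square in $\O$.

A point $x\in\O^n$ is a convergent sequence of points $x_\nu\in\R^n$. A polynomial $p\in\O[\x]$ is a
coefficientwise convergent sequence of real polynomials $p_\nu$ \emph{of bounded degree}. Their limits are
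again denoted by $x^*$ and $p^*$. Taking limits commutes with the ring operations, with partial derivatives
and with evaluation. We set
\[Q:=\{p\in\O[\x]\mid\text{there is $d\in\N$ such that $p_\nu\in M_d(\g)$ for all large $\nu$}\}.\]
This is a quadratic module of $\O[\x]$ that contains $M(\g)$, and each $p\in Q$ satisfies $p^*\ge0$ on $S$.
Passing to a subsequence preserves limits, identities in $\O[\x]$ and membership in $Q$.

\section{Nonnegative polynomials with moving zeros}\label{sec:moving}

\subsection{The case without zeros}

\begin{lem}\label{positive}
If $p\in\O[\x]$ and $p^*>0$ on $S$, then $p\in Q$.
\end{lem}

\begin{proof}
Choose $\ep\in\R_{>0}$ such that $s:=p^*-\ep>0$ on $S$. Then $s\in M(\g)$ by Theorem~\ref{putinar}. Write
$p-s-\ep$ as a finite sum $\sum_\al a_\al\x^\al$, so that $a_\al^*=0$. Choose $N\in\N$ with
$N\pm\x^\al\in M(\g)$ for all monomials in this sum. Then
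\[p=s+\Bigl(\ep-N\sum_\al|a_\al|\Bigr)
+\sum_\al\Bigl(\frac{|a_\al|+a_\al}2(N+\x^\al)+\frac{|a_\al|-a_\al}2(N-\x^\al)\Bigr).\]
The first bracket and the fractions are squares in $\O$, so $p\in Q$.
\end{proof}

\subsection{A geometric series}

\begin{lem}\label{series}
Let $f=\si+aw$, where $\si\in Q$, $a\in\O[\x]$ and $w$ is a sum of squares in $\O[\x]$ with $w^*\le1$ on $S$.
Suppose that for all $\xi\in S$,
\[w^*(\xi)>0\implies f^*(\xi)>0\qquad\text{and}\qquad w^*(\xi)=0\implies a^*(\xi)>0.\]
Then $f\in Q$.
\end{lem}

\begin{proof}
For $r\in\N$, put $b_r:=a+\si\sum_{j=0}^{2r-1}(1-w)^j$. Summing the geometric series gives
\[f=(1-w)^{2r}\si+b_rw.\]
Let $\xi\in S$. As $\si^*(\xi)\ge0$ and $0\le w^*(\xi)\le1$, the numbers $b_r^*(\xi)$ are nondecreasing
in $r$. If $w^*(\xi)=0$, they are at least $a^*(\xi)>0$. Otherwise they converge to
\[a^*(\xi)+\frac{\si^*(\xi)}{w^*(\xi)}=\frac{f^*(\xi)}{w^*(\xi)}>0.\]
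Thus the sets $\{\xi\in S\mid b_r^*(\xi)>0\}$ form an increasing open cover of the compact space $S$, and
one of them equals $S$. For this $r$, Lemma \ref{positive} gives $b_r\in Q$ and hence $f\in Q$.
\end{proof}

\subsection{Double zeros}

\begin{df}
For $x\in\O^n$, let $I_x$ be the ideal of $\O[\x]$ generated by the $n$ entries of the vector $\x-x$, and let
$u_x$ be the sum of the squares of these entries. We say that $p\in\O[\x]$ has a \emph{definite double zero}
at $x$ if
\[p(x)=0,\qquad\nabla p(x)=0\qquad\text{and}\qquad(\hess p^*)(x^*)\succ0.\]
\end{df}

\begin{lem}\label{taylor}
Let $x,y\in\O^n$ and $p\in\O[\x]$.
\begin{enumerate}[(a)]
\item If $x^*\ne y^*$, then $I_x+I_y=\O[\x]$.
\item If $p$ has a definite double zero at $x$, then $p$ is a sum of squares modulo $I_x^3$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The entries of $x-y$ lie in $I_x+I_y$, and one of them is a unit.

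(b) By Taylor's formula, $p\equiv(\x-x)^TH(\x-x)$ modulo $I_x^3$, where $H:=\frac12(\hess p)(x)$. Since
$H^*\succ0$, all pivots in the Cholesky algorithm for $H$ have positive limit and are therefore squares of
units. So the algorithm yields $P\in\O^{n\times n}$ with $H=P^TP$.
\end{proof}

\subsection{From local to global certificates}

\begin{thm}\label{key}
Let $k\in\N_0$, let $x_1,\dots,x_k\in\O^n$ have pairwise distinct limits, and let $f\in\O[\x]$ satisfy
\[f^*>0\text{ on }S\setminus\{x_1^*,\dots,x_k^*\}.\]
Suppose that for each $i\in\{1,\dots,k\}$ there is $\si_i\in Q$ such that $f-\si_i$ has a definite double
zero at $x_i$. Then $f\in Q$.
\end{thm}

\begin{proof}
Put $w:=\de^2u_{x_1}\dotsm u_{x_k}$ with $\de\in\R_{>0}$. Both $w$ and $\nabla w$ vanish at each $x_i$. We
can therefore fix $\de$ so small that $w^*\le1$ on $S$ and that each $f-\si_i-2w$ still has a definite double
zero at $x_i$. By Lemma \ref{taylor}(b), there are $\ta_i\in Q$ with
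\[f-2w\equiv\ta_i\pmod{I_{x_i}^3}.\]
Let $J:=I_{x_1}\dotsm I_{x_k}$. By Lemma \ref{taylor}(a) and the Chinese remainder theorem, we have
$\bigcap_iI_{x_i}^3=J^3$, and there are $e_i\in\O[\x]$ congruent to $1$ modulo $I_{x_i}^3$ and to $0$ modulo
$I_{x_j}^3$ for $j\ne i$. With $\ta:=\sum_ie_i^2\ta_i\in Q$, we get
\[f-2w-\ta\in J^3.\]

Form the $n^k$ products of $\de$ with one entry from each of $\x-x_1,\dots,\x-x_k$, and collect them in a
column vector $q$. Its entries generate $J$, and $q^Tq=w$. Hence
\[f=\ta+2w+2q^TCq\]
for a square matrix $C=(c_{\al\be})$ with entries in $J$. Put $c:=\sum_{\al,\be}c_{\al\be}^2\in J$.
Completing the square gives
\[f=\underbrace{\ta+(q+Cq)^T(q+Cq)+\bigl(cw-(Cq)^T(Cq)\bigr)}_{=:\si}+(1-c)w.\]
Here $\si\in Q$ because of Lagrange's identity
\[cw-(Cq)^T(Cq)=\sum_\al\sum_{\be<\ga}(c_{\al\be}q_\ga-c_{\al\ga}q_\be)^2.\]
The real zeros of $w^*$ are exactly $x_1^*,\dots,x_k^*$, and $1-c^*$ takes the value $1$ there since
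$c\in J$. So Lemma \ref{series} applies with $a:=1-c$.
\end{proof}

\section{Polynomials of arbitrary degree and truncated quadratic modules}

\subsection{A degree bound in the presence of interior zeros}

\begin{thm}[Kriel and Schweighofer]\label{zeros}
Let $M(\g)$ be Archimedean, $k\in\N_0$, $N\in\N$ and $\ep\in\R_{>0}$. Then there is $d\in\N$ with the
following property. Let $f\in\R[\x]_N$ have all its coefficients in $[-N,N]$, and let
$x_1,\dots,x_k\in\R^n$ be zeros of $f$. If the open balls of radius $\ep$ around $x_1,\dots,x_k$ are pairwise
disjoint subsets of $S$ and if
\[f\ge\ep u_{x_1}\dotsm u_{x_k}\text{ on }S,\]
then $f\in M_d(\g)$.
\end{thm}

\begin{proof}
Otherwise there are, for each $\nu\in\N$, data $f_\nu,x_{1,\nu},\dots,x_{k,\nu}$ that satisfy the hypotheses
while $f_\nu\notin M_\nu(\g)$. These data are bounded. After passing to a subsequence, they define
$f\in\O[\x]$ and $x_1,\dots,x_k\in\O^n$, and the $x_i^*$ have mutual distance at least $2\ep$. Put
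$u:=u_{x_1}\dotsm u_{x_k}$. Then $f^*\ge\ep u^*>0$ on $S\setminus\{x_1^*,\dots,x_k^*\}$.

Each $x_{i,\nu}$ is a local minimizer on $\R^n$ of both $f_\nu$ and $f_\nu-\ep u_\nu$. Hence
$\nabla f(x_i)=0$ and, in the limit,
\[(\hess f^*)(x_i^*)\succeq\ep(\hess u^*)(x_i^*).\]
The right hand side is $2\ep\prod_{j\ne i}\|x_i^*-x_j^*\|^2>0$ times the identity matrix. So $f$ has a
definite double zero at each $x_i$. Theorem \ref{key} with all $\si_i=0$ gives $f\in Q$, which contradicts
$f_\nu\notin M_\nu(\g)$ for large $\nu$.
\end{proof}

\subsection{Consequences for polynomial optimization}

\begin{cor}[Kriel and Schweighofer]\label{optimization}
Let $M(\g)$ be Archimedean, $S\ne\emptyset$, $k,N\in\N$ and $\ep\in\R_{>0}$. Then there is $d\in\N$ with the
following property. Let $f\in\R[\x]_N$ have all its coefficients in $[-N,N]$, and let $f$ attain its minimum
$a$ on $S$ at $x_1,\dots,x_k$. If the open balls of radius $\ep$ around these points are pairwise disjoint
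subsets of $S$ and if $f\ge a+\ep u_{x_1}\dotsm u_{x_k}$ on $S$, then
\[f-a\in M_d(\g)\qquad\text{and}\qquad\lasserre_d(f,\g)=a.\]
\end{cor}

\begin{proof}
As $S$ is compact, $|a|$ is bounded in terms of $N$ and $S$. So Theorem \ref{zeros}, applied with a larger
$N$, yields $d\ge N$ independent of $f$ with $f-a\in M_d(\g)$. Then $L(f)\ge a$ for all $L\in\mathcal L_d$,
with equality for the evaluation at $x_1$.
\end{proof}

\section{Linear polynomials and truncated quadratic modules}

\subsection{Concavity and Lagrange multipliers}
The following notions come from \cite{hn1,hn2,ks}.

\begin{df}\label{defconcave}
A polynomial $g\in\R[\x]$ is \emph{strictly quasiconcave} at $z\in\R^n$ if $v^T(\hess g)(z)v<0$ for all
$v\in\R^n\setminus\{0\}$ orthogonal to $\nabla g(z)$. The \emph{convex boundary} of $S$ is
$\convbd S:=S\cap\partial\conv S$. If it lies in the closure of the interior of $S$, then $S$ has
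\emph{nonempty interior near its convex boundary}.
\end{df}

We need Lagrange duality under Slater's condition (cf.\ \cite[Theorem 21.1]{roc}) and recall the standard
proof.

\begin{lem}\label{slater}
Let $B\subseteq\R^n$ be convex, let $h_1,\dots,h_s\in\R[\x]$ be concave on $B$, and let $y\in B$ satisfy
$h_i(y)>0$ for all $i$. If $\ell\in\R[\x]_1$ is nonnegative on
$\{\xi\in B\mid h_1(\xi)\ge0,\dots,h_s(\xi)\ge0\}$, then there are $\la_1,\dots,\la_s\in\R_{\ge0}$ with
$\ell-\sum_i\la_ih_i\ge0$ on $B$.
\end{lem}

\begin{proof}
Consider the set of all $(t_0,\dots,t_s)\in\R^{s+1}$ for which some $\xi\in B$ satisfies $t_0>\ell(\xi)$ and
$t_i>-h_i(\xi)$ for $i\ge1$. It is convex and misses the origin. So there is $\mu\in\R^{s+1}\setminus\{0\}$
with $\mu^Tt\ge0$ on this set. Then all $\mu_i$ are nonnegative, and $\mu_0\ell-\sum_{i\ge1}\mu_ih_i\ge0$ on
$B$. Evaluation at $y$ shows $\mu_0\ne0$, and we divide by $\mu_0$.
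\end{proof}

\subsection{The certificate at a point of contact}

\begin{lem}\label{contact}
Let $\ell\in\O[\x]_1$ with $\ell^*\ne0$ and $\ell_\nu\ge0$ on $S$ for all $\nu$. Let $z$ be a zero of
$\ell^*$ in the closure of the interior of $S$, and suppose that each $g_i$ with $g_i(z)=0$ is strictly
quasiconcave at $z$. Then the following hold:
\begin{enumerate}[(a)]
\item The point $z$ is isolated among the zeros of $\ell^*$ on $S$.
\item After passing to a subsequence, there are $\si\in Q$ and $x\in\O^n$ with $x^*=z$ such that $\ell-\si$
has a definite double zero at $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Number the constraints so that $g_1,\dots,g_s$ are those that vanish at $z$ (possibly $s=0$). For $i\le s$
and $t\in\R_{>0}$, the polynomial $h_i:=(1-tg_i)^2g_i\in M(\g)$ satisfies $h_i(z)=0$ and
\[v^T(\hess h_i)(z)v=v^T(\hess g_i)(z)v-4t(\nabla g_i(z)^Tv)^2\qquad(v\in\R^n).\]
The open subsets of the unit sphere on which this is negative increase with $t$. By strict quasiconcavity,
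they cover the sphere. We can thus fix $t$ such that $-(\hess h_i)(z)\succ0$ for all $i\le s$. Choose a
closed ball $B$ of positive radius around $z$ on which $-\hess h_i\succ0$ and $tg_i<1$ for $i\le s$, and
$g_i>0$ for $i>s$. Then
\[S\cap B=\{\xi\in B\mid h_1(\xi)\ge0,\dots,h_s(\xi)\ge0\}.\]
This set has nonempty interior, so it contains a point $y$ at which the nonzero polynomial $h_1\dotsm h_s$
does not vanish. Lemma \ref{slater} now gives $\la_{i,\nu}\in\R_{\ge0}$ with
\[F_\nu:=\ell_\nu-\sum_{i=1}^s\la_{i,\nu}h_i\ge0\text{ on }B.\]
In particular $\la_{i,\nu}\le\ell_\nu(y)/h_i(y)$, so the multipliers are bounded. After passing to a
subsequence, they define $\la_1,\dots,\la_s\in\O$, and the $F_\nu$ define $F\in\O[\x]$.

We have $F^*\ge0$ on $B$ and $F^*(z)=0$. The nonzero linear polynomial $\ell^*$ vanishes at the center of $B$
and therefore takes negative values on $B$. So some $\la_i^*$ is positive, and
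\[\hess F^*=-\sum_{i=1}^s\la_i^*\hess h_i\succ0\text{ on }B.\]
Thus $z$ is the only minimizer of $F^*$ on $B$. It follows that $\ell^*\ge F^*>0$ on
$(S\cap B)\setminus\{z\}$, which proves (a).

For (b), let $x_\nu$ be a minimizer of $F_\nu$ on $B$. As $F_\nu\to F^*$ uniformly on $B$, every accumulation
point of $(x_\nu)$ minimizes $F^*$ on $B$. Hence the $x_\nu$ define $x\in\O^n$ with $x^*=z$. For large $\nu$,
the point $x_\nu$ is interior to $B$, so $\nabla F(x)=0$. The elements $F(x)$ and $\la_i$ are squares in
$\O$. Therefore
\[\si:=F(x)+\sum_{i=1}^s\la_ih_i\in Q,\]
and $\ell-\si=F-F(x)$ has a definite double zero at $x$.
\end{proof}

\subsection{A degree bound for all nonnegative linear polynomials}

\begin{thm}[Kriel and Schweighofer]\label{linear}
Let $M(\g)$ be Archimedean and let $S$ have nonempty interior near its convex boundary. Suppose that each
$g_i$ is strictly quasiconcave at each of its zeros on $\convbd S$. Then there is $d\in\N$ such that
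$M_d(\g)$ contains every $\ell\in\R[\x]_1$ with $\ell\ge0$ on $S$.
\end{thm}

\begin{proof}
Otherwise there is, for each $\nu\in\N$, some $\ell_\nu\in\R[\x]_1\setminus M_\nu(\g)$ with $\ell_\nu\ge0$ on
$S$. We scale the coefficient vectors to length $1$ and pass to a convergent subsequence. This gives
$\ell\in\O[\x]_1$ with $\ell^*\ne0$ and $\ell^*\ge0$ on $\conv S$. Such an $\ell^*$ has no zero in the
interior of $\conv S$. So its zeros on $S$ lie in $\convbd S$, and Lemma \ref{contact} applies to each of
them.

By Part (a) and the compactness of $S$, there are only finitely many such zeros, say $z_1,\dots,z_k$ with
$k\in\N_0$. We apply Part (b) to one after the other. For a suitable subsequence, we obtain $\si_i\in Q$ and
$x_i\in\O^n$ with $x_i^*=z_i$ such that $\ell-\si_i$ has a definite double zero at $x_i$ for each $i$.
Theorem \ref{key} gives $\ell\in Q$, which contradicts $\ell_\nu\notin M_\nu(\g)$ for large $\nu$.
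\end{proof}

\subsection{Consequences for systems of polynomial inequalities}

\begin{cor}[Kriel and Schweighofer]\label{exact}
Under the hypotheses of Theorem~\ref{linear}, there is $d\in\N$ with \[\conv S=S_d(\g).\]
\end{cor}

\begin{proof}
Take $d$ from Theorem \ref{linear}, and let $x=(L(X_1),\dots,L(X_n))$ with $L\in\mathcal L_d$. Every linear
$\ell$ that is nonnegative on $S$ satisfies $\ell(x)=L(\ell)\ge0$. Hence $x$ cannot be strictly separated
from the compact convex set $\conv S$, and so it belongs to this set. The other inclusion always holds.
\end{proof}

\subsection{What about real closed fields?}
The proofs of the main results are now complete. We add that the two intermediate representation theorems
over real closed fields in \cite{ks} can be recovered as well. Let $R\supseteq\R$ be a real closed field and
$\O_R$ the ring of those elements of $R$ whose absolute value is bounded by an integer. For $a\in\O_R$, we now
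let $a^*$ denote the standard part, i.e., the real number infinitesimally close to $a$.

\begin{rem}
Let $M$ be an Archimedean quadratic module of $\O_R[\x]$. Then Theorem \ref{key} remains true with $\O$, $Q$
and $S$ replaced by $\O_R$, $M$ and the compact set
\[K:=\{\xi\in\R^n\mid h^*(\xi)\ge0\text{ for all }h\in M\}.\]
The case where all $\si_i$ vanish is \cite[Theorem 28]{ks}.

Indeed, in $\O_R$ too, nonnegative elements are squares and elements with $a^*\ne0$ are units. So the only
step of Section \ref{sec:moving} that changes is the choice of $s$ in Lemma~\ref{positive}. Given $p^*>\ep$ on
$K$, we need $s\in M$ with $s^*=p^*-\ep$. Choose $N\in\N$ with $h_1:=N-\sum_iX_i^2\in M$. By compactness,
there are $h_2,\dots,h_r\in M$ such that $p^*>\ep$ wherever $h_1^*,\dots,h_r^*$ are all nonnegative. The
quadratic module of $\R[\x]$ generated by the $h_j^*$ contains $h_1$ and is therefore Archimedean
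\cite[Corollary 5.2.4]{m2}. Theorem~\ref{putinar} gives $p^*-\ep=s_0+\sum_js_jh_j^*$ with sums of squares
$s_j\in\R[\x]$, and we take $s:=s_0+\sum_js_jh_j$.
\end{rem}

\begin{rem}
Assume the hypotheses of Theorem \ref{linear}, and let $\ell\in\O_R[\x]_1$ be nonnegative at all points of
$R^n$ where $g_1,\dots,g_m$ are. Then $\ell$ lies in the quadratic module generated by $\g$ in $\O_R[\x]$.
This is \cite[Theorem 53]{ks}.

If $S=\emptyset$, then this module contains $-1$ by Theorem \ref{putinar} and is the whole ring. Otherwise
$\convbd S\ne\emptyset$, so $S$ has nonempty interior. By Carath\'eodory's theorem, each element of $M_d(\g)$
is a sum of at most $\dim\R[\x]_d$ of its defining terms. The Tarski transfer principle
\cite[Proposition 5.2.3]{bcr} thus applies to the conclusion of Theorem \ref{linear}. It gives
$\ell=\sum_{i,j}p_{ij}^2g_i$ with $p_{ij}\in R[\x]$, where we omit all terms with $g_i=0$. Let $c$ be the
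largest absolute value of a coefficient of the $p_{ij}$, and suppose $c\notin\O_R$. Dividing by $c^2$ and
taking standard parts, we get
\[0=\sum_{i,j}\bigl((p_{ij}/c)^*\bigr)^2g_i.\]
Each summand is nonnegative on $S$, hence vanishes on $S$, and hence is the zero polynomial. But one of the
$(p_{ij}/c)^*$ has a coefficient $\pm1$. This contradiction shows that all $p_{ij}$ lie in $\O_R[\x]$.
\end{rem}

\begin{thebibliography}{KMS}

\bibitem[BCR]{bcr} J. Bochnak, M. Coste, M.-F. Roy: Real algebraic geometry, Springer, Berlin, 1998.

\bibitem[BSS]{bss} S. Burgdorf, C. Scheiderer, M. Schweighofer: Pure states, nonnegative polynomials and sums
of squares, Comment. Math. Helv. 87 (2012), 113--140.

\bibitem[HN1]{hn1} J.W. Helton, J. Nie: Semidefinite representation of convex sets, Math. Program. 122
(2010), 21--64.

\bibitem[HN2]{hn2} J.W. Helton, J. Nie: Sufficient and necessary conditions for semidefinite representability
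of convex hulls and sets, SIAM J. Optim. 20 (2009), 759--791.

\bibitem[Hua]{hua} L. Huang: Quantitative bounds on the exact relaxation order of the sum-of-squares
hierarchy, preprint (2026), arXiv:2612.20930.

\bibitem[Kri]{kri} T.-L. Kriel: A new proof for the existence of degree bounds for Putinar's
Positivstellensatz, in: Ordered algebraic structures and related topics, Contemp. Math. 697, Amer. Math. Soc.,
2017.

\bibitem[KS1]{ks0} T.-L. Kriel, M. Schweighofer: On the exactness of Lasserre relaxations for compact convex
basic closed semialgebraic sets, SIAM J. Optim. 28 (2018), 1796--1816.

\bibitem[KS2]{ks} T.-L. Kriel, M. Schweighofer: On the exactness of Lasserre relaxations and pure states over
real closed fields, Found. Comput. Math. 19 (2019), 1223--1263. Numbering as in arXiv:1710.07521, version
dated September 13, 2018.

\bibitem[KMS]{kms} S. Kuhlmann, M. Marshall, N. Schwartz: Positivity, sums of squares and the
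multi-dimensional moment problem II, Adv. Geom. 5 (2005), 583--606.

\bibitem[L1]{l1} J.B. Lasserre: Global optimization with polynomials and the problem of moments, SIAM J.
Optim. 11 (2001), 796--817.

\bibitem[L2]{l2} J.B. Lasserre: Convex sets with semidefinite representation, Math. Program. 120 (2009),
457--477.

\bibitem[M1]{m1} M. Marshall: Representations of non-negative polynomials having finitely many zeros, Ann.
Fac. Sci. Toulouse Math. (6) 15 (2006), 599--609.

\bibitem[M2]{m2} M. Marshall: Positive polynomials and sums of squares, Math. Surveys Monogr. 146, Amer.
Math. Soc., 2008.

\bibitem[Pre]{pre} A. Prestel: Bounds for representations of polynomials positive on compact semi-algebraic
sets, in: Valuation theory and its applications I, Fields Inst. Commun. 32, Amer. Math. Soc., 2002.

\bibitem[Put]{put} M. Putinar: Positive polynomials on compact semi-algebraic sets, Indiana Univ. Math. J. 42
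(1993), 969--984.

\bibitem[Roc]{roc} R.T. Rockafellar: Convex analysis, Princeton University Press, 1970.

\bibitem[Sch]{sch} C. Scheiderer: Distinguished representations of non-negative polynomials, J. Algebra 289
(2005), 558--573.

\bibitem[Sw1]{sw1} M. Schweighofer: Optimization of polynomials on compact semialgebraic sets, SIAM J. Optim.
15 (2005), 805--825.

\bibitem[Sw2]{sw2} M. Schweighofer: Real algebraic geometry, positivity and convexity, lecture notes (2022),
arXiv:2205.04211.

\end{thebibliography}
\end{document}
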